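\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem (Main result)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}[1]{\frac{\delta #1}{\delta m}}
\newcommand{\ldk}[2]{\frac{\delta^{#1} #2}{\delta m^{#1}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
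\newcommand{\Cont}[1]{\textup{(Cont-$#1$)}}
\newcommand{\Intb}{\textup{(Int-$b$-($n,k$))}}
\newcommand{\TReg}{\textup{(TReg-$\Phi$-($n,k$))}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of higher order regularity in the initial measure\\ for nonlinear Fokker-Planck PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tse's formula for the linear functional derivatives, of any order, of a functional evaluated along a nonlinear Fokker-Planck flow on the torus. Every difference quotient solves a linear equation whose data remain continuous when the increment vanishes, so one contraction lemma yields all the derivatives. The only estimate used is the gradient bound for the heat semigroup, and no spatial derivatives of the coefficients are needed. We also correct a sign and a normalisation in the original statement.
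\begin{center}\textbf{R\'esum\'e}\end{center}
Nous donnons une preuve courte de la formule de Tse pour les d\'eriv\'ees de tout ordre d'une fonctionnelle \'evalu\'ee le long d'un flot de Fokker-Planck non lin\'eaire sur le tore. Chaque taux d'accroissement r\'esout une \'equation lin\'eaire dont les donn\'ees restent continues quand l'accroissement s'annule. Aucune d\'eriv\'ee spatiale des coefficients n'est requise. Nous corrigeons aussi un signe et une normalisation dans l'\'enonc\'e d'origine.
\end{abstract}

\section{Introduction}

Write $\cP$ for the set of probability measures on the torus $\bT^d$, with the 1-Wasserstein distance $W_1$. Given a drift $b:\bT^d\times\cP\to\bR^d$, let $m=m(t,\mu)\in\cP$ solve
\begin{equation}\label{FP}
\partial_t m-\Delta m+\dv\big(b(\cdot,m)\,m\big)=0\quad\text{on }[0,T],\qquad m(0,\mu)=\mu .
\end{equation}
For $\Phi:\cP\to\bR$, we study how
\[
\cU(t,\mu):=\Phi(m(t,\mu))
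\]
depends on $\mu$. Recall that $\cV:\cP\to\bR$ has the \emph{linear functional derivative} $\ld{\cV}$ if the latter is continuous on $\cP\times\bT^d$ and, for all $\mu,\nu\in\cP$,
\begin{equation}\label{def}
\cV(\nu)-\cV(\mu)=\int_0^1\!\!\int_{\bT^d}\ld{\cV}\big((1-s)\mu+s\nu,y\big)\,(\nu-\mu)(dy)\,ds,
\qquad \int_{\bT^d}\ld{\cV}(\mu,y)\,\mu(dy)=0 .
\end{equation}
The derivative of order $\ell$ is obtained by applying this definition to the derivative of order $\ell-1$, with $y_1,\dots,y_{\ell-1}$ frozen. We write $\ldk{\ell}{\cV}(\mu)(q_1,\dots,q_\ell)$ for its integral against $q_1(dy_1)\cdots q_\ell(dy_\ell)$.

Tse \cite[Theorem 4.5]{Tse} expressed the derivatives of $\cU$ through the solutions $m^{(j)}(t,\mu,\mu_1,\dots,\mu_j)$, $\mu_i\in\cP$, of a hierarchy of linear equations. We write this hierarchy with set partitions. Let $[j]:=\{1,\dots,j\}$. For $I=\{i_1<\dots<i_j\}$, let $\Pi(I)$ be the set of partitions of $I$, with blocks listed in the order of their least elements. For $H\in\{b,\Phi\}$, put
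\begin{equation}\label{HI}
m_I:=m^{(j)}(t,\mu,\mu_{i_1},\dots,\mu_{i_j}),\qquad
H_I:=\sum_{(B_1,\dots,B_\ell)\in\Pi(I)}\ldk{\ell}{H}(m)(m_{B_1},\dots,m_{B_\ell}),
\end{equation}
with $m_\emptyset:=m$ and $H_\emptyset:=H(m)$. Here and below the space variable of $b$ is omitted. The hierarchy is
\begin{equation}\label{hier}
\partial_t m^{(j)}-\Delta m^{(j)}+\dv\sum_{I\subset[j]}b_{[j]\setminus I}\,m_I=0,
\qquad m^{(j)}\big|_{t=0}=(-1)^{j-1}(\mu_j-\mu).
\end{equation}

\begin{theorem*}
Let $k\ge1$. Suppose that $b$ and $\Phi$ have linear functional derivatives up to order $k$, and that all these functions are jointly continuous. Then \eqref{FP} and \eqref{hier}, for $j\le k$, have unique weakly continuous solutions, with values in $\cP$ and in the finite signed measures respectively. The derivative $\ldk{k}{\cU}$ exists, and
\begin{equation}\label{formula}
\ldk{k}{\cU}(t,\mu)(z_1,\dots,z_k)=\sum_{(B_1,\dots,B_\ell)\in\Pi([k])}\ldk{\ell}{\Phi}\big(m(t,\mu)\big)(m_{B_1},\dots,m_{B_\ell})\Big|_{\mu_1=\delta_{z_1},\dots,\,\mu_k=\delta_{z_k}} .
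\end{equation}
It is jointly continuous, and hence bounded, on $[0,T]\times\cP\times(\bT^d)^k$.
\end{theorem*}

These hypotheses are weaker than those of \cite{Tse} (Proposition \ref{hyp}). The conclusion is that of \cite{Tse}, with two necessary corrections. The factor $(-1)^{j-1}$ in \eqref{hier} is missing there, and without it \eqref{formula} fails already for $k=2$ and $t=0$. Also, the normalisation in \eqref{def} is stated there in every variable $y_i$, whereas it can only be imposed in the last one. Section \ref{connection} justifies both points. It also proves that the formula as printed in \cite{Tse} holds once both sides are centred in every variable.

\subsection{Links with propagation of chaos}

Equation \eqref{FP} is the limit of a system of $N$ diffusions interacting through their empirical measure $\mu^N_t$. The derivatives of $\cU$ govern the expansion of $\mathbb E[\Phi(\mu^N_t)]-\Phi(m(t,\mu))$ in powers of $1/N$ \cite{CST}, and their long time behaviour leads to estimates that are uniform in time \cite{DT,BD}. The dynamical part of the error involves the mixed derivatives $\partial_{z_1}\cdots\partial_{z_k}\ldk{k}{\cU}$. Centring leaves these unchanged, so they are not affected by the corrections above.

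\subsection{Method of proof}

The proof in \cite{Tse} follows the linearisation method of \cite{CDLL}. It constructs $m^{(j)}$ by Schauder estimates and the Leray-Schauder theorem, in negative Sobolev spaces that lose one derivative at each order. It then bounds a Taylor remainder at each order. Finally, it uses a second hierarchy, of backward equations, to turn directional derivatives into integrals against $\mu_k-\mu$.

We avoid these steps by means of three observations.
\begin{enumerate}[(a)]
\item Every source term is the divergence of a measure, and the heat semigroup absorbs one divergence at the integrable cost $t^{-1/2}$. So all orders can be treated in the space of finite measures, where a contraction gives solutions that are weakly continuous in any parameter (Lemma \ref{linear}).
\item The size $\eps$ of the perturbation of $\mu$ may be taken as one of these parameters. A difference quotient solves a linear equation whose data are continuous up to $\eps=0$. It therefore has a limit, and there is no remainder to estimate.
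\item The limit is continuous and affine in the direction of perturbation. It is thus the integral of its values at Dirac masses (Lemma \ref{kernel}), and no backward equation is needed.
\end{enumerate}

\subsection{Comparison with earlier approaches}

The closest work in method is that of Kolokoltsov and Troeva \cite[Section 2]{KT}. They use the mild equation in total variation, with the same heat kernel bound, for coefficients defined on measures of variable mass. They obtain the first derivative under a Lipschitz condition on $\ld{b}$, and the second derivative in the dual of $C^1$ under additional spatial regularity. The estimates of Section \ref{forward} are essentially theirs. Well-posedness for bounded drifts that are Lipschitz in total variation is also known by probabilistic means; see \cite{Lacker}.

Observation (b) adapts the classical proof, by Hadamard's lemma, that the flow of an ODE is differentiable \cite[Chapter V]{Hartman}. The idea of defining differentiability by continuous extension of difference quotients goes back to Carath\'eodory, and we use a one-sided version of the definition of Bertram, Gl\"ockner and Neeb \cite{BGN}. The exponentially weighted norm is Bielecki's device. The sum in \eqref{HI} is Fa\`a di Bruno's formula in its set partition form, for which see \cite{Hardy}. Our contribution is to combine these tools into a short argument that covers all orders and never leaves $\cP$.

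Other approaches differentiate the associated SDE \cite{BLPR,CM,CST,JL} or expand its density by the parametrix method \cite{CF}. They allow variable diffusion coefficients and give derivatives in the variables $z_i$, which we do not consider, but they need spatial regularity of the coefficients. Castre and Nickl \cite{CN} differentiate the flow with respect to the interaction potential by the implicit function theorem. That theorem does not apply directly here, because $b$ is only defined on $\cP$, which has empty interior among the signed measures of mass one.

\subsection{Notations and assumptions}

\subsubsection{Notations}

The space $\cP$ is compact, and $W_1$ metrises weak convergence. Let $\cM=C(\bT^d)'$ be the space of finite signed measures, with pairing $\ip{\xi}{q}=\int\xi\,dq$. The total variation norm on $\cM$ or $\cM^d$ is denoted by $\|\cdot\|$. \emph{Continuity of a measure-valued map always refers to weak convergence.}

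A \emph{family} is a continuous map from a compact metric space $Z$ to $\bR$, $\bR^d$, $\cM$ or $\cM^d$. Times, points of $\bT^d$ and elements of $\cP$ may all be among its variables. We use two elementary facts throughout.
\begin{enumerate}
\item[(F1)] A measure-valued family is bounded for $\|\cdot\|$, by the uniform boundedness principle. Uniform limits preserve continuity, so such families form a Banach space under $\sup_Z\|\cdot\|$.
\item[(F2)] If $g(\zeta,y)$ is a numerical family on $Z\times\bT^d$ and $q(\zeta)$ is a measure-valued family, then $\ip{g}{q}$ and $gq$ are families. Indeed, $\zeta\mapsto g(\zeta,\cdot)$ is continuous for the supremum norm and $q$ is bounded. Multiple integrals are handled by iteration.
\end{enumerate}

\subsubsection{Assumptions}

Our only assumption is the following.
\begin{description}
\item[\Cont{k}] For $0\le\ell\le k$, the functions $\ldk{\ell}{b}(x,\mu,y_1,\dots,y_\ell)$ and $\ldk{\ell}{\Phi}(\mu,y_1,\dots,y_\ell)$ exist and are jointly continuous.
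\end{description}
The theorem of \cite{Tse} assumes the next two conditions for some $n\ge k+2$. All bounds are uniform in the remaining variables, and $1\le\ell\le k$.
\begin{description}
\item[\Intb] The functions $b(\cdot,\mu)$ and $\ld{b}(x,\mu,\cdot)$ are bounded in $W^{n,\infty}$. Moreover, $\ldk{\ell}{b}(\cdot,\mu)$ exists and is a bounded $\ell$-linear map from $(W^{n,\infty})'$ to $W^{n,\infty}$.
\item[\TReg] The derivative $\ldk{\ell}{\Phi}$ exists and is bounded in $W^{n,\infty}$ as a function of each single $y_i$.
\end{description}
It also assumes Lipschitz conditions in $\mu$, called (Lip-$b$) and (TLip-$\Phi$), and a condition (TInt-$\Phi$) for the final bound. We do not need these three.

\subsection{Examples}

\begin{proposition}\label{hyp}
For $n\ge1$, the conditions \Intb{} and \TReg{} imply \Cont{k}.
\end{proposition}

\begin{proof}
By the definition \eqref{def}, each function in \Cont{k} is continuous in $\mu$ when its other variables are fixed. It is therefore enough that it be uniformly Lipschitz in each torus variable. For $b$ itself and for the derivatives of $\Phi$, this is assumed. For $\ldk{\ell}{b}$, apply the multilinear bound to Dirac masses and their differences: in $(W^{n,\infty})'$, the norms of $\delta_y$ and $\delta_y-\delta_{y'}$ are at most $C$ and $C|y-y'|$.
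\end{proof}

\begin{example}\label{ex}
If $\Phi(\mu)=\ip{G}{\mu}$ with $G$ continuous, then
\[
\ldk{\ell}{\Phi}(\mu,y_1,\dots,y_\ell)=(-1)^{\ell-1}\big(G(y_\ell)-\ip{G}{\mu}\big).
\]
The same computation applies to $b(x,\mu)=\int F(x,y)\,\mu(dy)$ with $F$ continuous. So \Cont{k} holds for every $k$. This covers the Kuramoto model, and aggregation models with $C^1$ potentials.
\end{example}

\section{First order regularity in the measure}

\subsection{The forward Kolmogorov equation with parameters}\label{forward}

Let $P_t=e^{t\Delta}$. Differentiating the Gaussian kernel gives
\begin{equation}\label{heat}
\|\nabla P_t\xi\|_\infty\le t^{-1/2}\|\xi\|_\infty .
\end{equation}
For families $q_0:Z\to\cM$ and $g:[0,T]\times Z\to\cM^d$, define measures $Pq_0$ and $Kg$ by
\[
\ip{\xi}{(Pq_0)(t,\zeta)}:=\ip{P_t\xi}{q_0(\zeta)},\qquad
\ip{\xi}{(Kg)(t,\zeta)}:=\int_0^t\ip{\nabla P_{t-s}\xi}{g(s,\zeta)}\,ds .
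\]
For $\gamma>0$, let $\|g\|_\gamma:=\sup_{t,\zeta}e^{-\gamma t}\|g(t,\zeta)\|$. Since $\int_0^\infty s^{-1/2}e^{-\gamma s}ds\le2\gamma^{-1/2}$, the bound \eqref{heat} gives
\begin{equation}\label{K}
\|Kg\|_\gamma\le2\gamma^{-1/2}\|g\|_\gamma .
\end{equation}
Both $Pq_0$ and $Kg$ are families, because they are bounded and their pairings with smooth $\xi$ are continuous in $(t,\zeta)$.

We say that a continuous $q$ solves $\partial_tq-\Delta q+\dv g=0$, $q(0)=q_0$, if for all $t$ and all smooth $\xi$
\[
\ip{\xi}{q(t)}=\ip{\xi}{q_0}+\int_0^t\big(\ip{\Delta\xi}{q(s)}+\ip{\nabla\xi}{g(s)}\big)\,ds .
\]
This is equivalent to $q=Pq_0+Kg$. Indeed, by density it suffices to test either identity on Fourier modes, and then the equivalence is the variation of constants formula for a scalar ODE.

\begin{lemma}[Linear equations]\label{linear}
Let $a(t,\zeta,x)\in\bR^d$, $c(t,\zeta,x,y)\in\bR^d$, $p(t,\zeta)\in\cP$, $f(t,\zeta)\in\cM^d$ and $q_0(\zeta)\in\cM$ be families. Put
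\begin{equation}\label{L}
Lq:=a\,q+c(q)\,p,\qquad\text{where }\ c(q)(x):=\int_{\bT^d}c(x,y)\,q(dy).
\end{equation}
Then exactly one family $q:[0,T]\times Z\to\cM$ satisfies
\[
q=Pq_0+K(Lq+f).
\]
Uniqueness also holds for each fixed $\zeta$, and $q$ is linear in $(q_0,f)$.
\end{lemma}

\begin{proof}
By (F2), the right-hand side maps families to families. By \eqref{K}, its Lipschitz constant for $\|\cdot\|_\gamma$ is at most $2\gamma^{-1/2}(\|a\|_\infty+\|c\|_\infty)$. For large $\gamma$ it is thus a contraction of the Banach space in (F1). The same applies with $Z$ replaced by a point. Linearity follows from uniqueness.
\end{proof}

\begin{lemma}\label{flow}
Assume \Cont{1}. For each $\mu\in\cP$, equation \eqref{FP} has a unique continuous $\cP$-valued solution, and $m$ is a family on $[0,T]\times\cP$.
\end{lemma}

\begin{proof}
For a family $p:[0,T]\times\cP\to\cP$, Lemma \ref{linear} gives a family $\Gamma p$ with $\Gamma p=P\mu+K(b(p)\,\Gamma p)$. It takes values in $\cP$. Indeed, as the drift is bounded, Girsanov's theorem provides a weak solution of $dX_t=b(X_t,p(t,\mu))\,dt+\sqrt2\,dW_t$ with $X_0\sim\mu$, and by It\^o's formula its marginal laws solve the same linear equation. Next,
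\[
\Gamma p-\Gamma p'=K\big(b(p)(\Gamma p-\Gamma p')+(b(p)-b(p'))\,\Gamma p'\big),
\]
and $|b(p)-b(p')|\le\|\ld{b}\|_\infty\|p-p'\|$ by \eqref{def}. So \eqref{K} gives, with $C$ depending only on $b$,
\[
\|\Gamma p-\Gamma p'\|_\gamma\le C\gamma^{-1/2}\big(\|\Gamma p-\Gamma p'\|_\gamma+\|p-p'\|_\gamma\big).
\]
For large $\gamma$, the map $\Gamma$ is therefore a contraction of the closed set of $\cP$-valued families, and its fixed point is $m$. The same estimate at a fixed $\mu$ gives uniqueness.
\end{proof}

\subsection{Analysis of difference quotients}

\begin{definition}\label{diff}
For a family $u(\mu,\zeta)$ on $\cP\times Z$, write $u^\eps:=u(\mu+\eps(\nu-\mu),\zeta)$. We call $u$ \emph{differentiable} if
\[
u^\eps-u=\eps\,D_\eps u
\]
for some family $D_\eps u$ in the variables $(\eps,\mu,\nu,\zeta)\in[0,1]\times\cP^2\times Z$. In that case we put
\[
\partial_\nu u:=D_0u=\frac{d}{d\eps}\Big|_{\eps=0^+}u^\eps .
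\]
\end{definition}

Note that $\partial_\nu u$ is again a family, with $\nu$ added to the parameters $\zeta$, so the definition can be iterated. For a function $H$ on $\cP$ with a linear functional derivative, we abbreviate \eqref{def} as
\begin{equation}\label{mean}
H(p')-H(p)=H[p,p'](p'-p),\qquad H[p,p'](y):=\int_0^1\ld{H}\big((1-s)p+sp',y\big)\,ds .
\end{equation}

\begin{lemma}[Rules of calculus]\label{rules}\leavevmode
\begin{enumerate}[(i)]
\item If $g$ and $q$ in \textup{(F2)} are differentiable, then so are $gq$ and $\ip{g}{q}$, and $\partial_\nu$ obeys the Leibniz rule.
\item Let $p$ be a differentiable $\cP$-valued family. Let $H$ and $\ld{H}$ be jointly continuous, possibly depending on $\zeta$. Then $H(p)$ is differentiable, and $\partial_\nu H(p)=\ld{H}(p)(\partial_\nu p)$.
\item The operators $P$ and $K$ preserve differentiability and commute with $\partial_\nu$.
\end{enumerate}
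\end{lemma}

\begin{proof}
Take $D_\eps(gq)=g^\eps D_\eps q+(D_\eps g)\,q$, and similarly for $\ip{g}{q}$. Take $D_\eps H(p)=H[p,p^\eps](D_\eps p)$, $D_\eps Pq_0=PD_\eps q_0$ and $D_\eps Kg=KD_\eps g$. All of these are families. Now set $\eps=0$.
\end{proof}

\begin{proposition}\label{first}
Assume \Cont{1}. Then $m$ is differentiable.
\end{proposition}

\begin{proof}
Put $\tilde Lq:=b(m^\eps)\,q+b[m,m^\eps](q)\,m$. By Lemma \ref{flow}, this operator has the form \eqref{L}, with $\zeta=(\eps,\mu,\nu)\in[0,1]\times\cP^2$. By \eqref{mean}, $b(m^\eps)m^\eps-b(m)m=\tilde L(m^\eps-m)$, so
\[
m^\eps-m=\eps P(\nu-\mu)+K\tilde L(m^\eps-m).
\]
Lemma \ref{linear} gives a family $Q$ with $Q=P(\nu-\mu)+K\tilde LQ$. By uniqueness, $m^\eps-m=\eps Q$.
\end{proof}

\section{Higher order forward Kolmogorov equations}

\subsection{Iteration over set partitions}

We construct the solutions of \eqref{hier} as derivatives of $m^{(0)}:=m$. If $m^{(j-1)}$ exists and is differentiable, we say that $m^{(j)}$ \emph{exists} and set
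\[
m^{(j)}:=\partial_{\mu_j}m^{(j-1)} .
\]
The notation \eqref{HI} now refers to these families.

\begin{lemma}\label{faa}
Assume \Cont{k}, and suppose that $m^{(j)}$ exists for some $1\le j\le k$.
\begin{enumerate}[(i)]
\item For $H\in\{b,\Phi\}$ and $I\subset[j-1]$, the family $H_I$ is differentiable and $\partial_{\mu_j}H_I=H_{I\cup\{j\}}$.
\item The family $m^{(j)}$ solves \eqref{hier}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By definition, $\partial_{\mu_j}m_B=m_{B\cup\{j\}}$ for $B\subset[j-1]$. Apply Lemma \ref{rules} to a term $\ldk{\ell}{H}(m)(m_{B_1},\dots,m_{B_\ell})$ of $H_I$, noting that $\ell<k$. When $\partial_{\mu_j}$ falls on $m$, it appends the block $\{j\}$. When it falls on $m_{B_i}$, it adds $j$ to $B_i$. Each partition of $I\cup\{j\}$ arises exactly once in this way.

(ii) Let $g_i:=\sum_{I\subset[i]}b_{[i]\setminus I}\,m_I$. By (i) and the Leibniz rule, $\partial_{\mu_i}g_{i-1}=g_i$ for $1\le i\le j$. Also, $\partial_{\mu_j}\cdots\partial_{\mu_1}\mu=(-1)^{j-1}(\mu_j-\mu)$. Applying $\partial_{\mu_j}\cdots\partial_{\mu_1}$ to $m=P\mu+Kg_0$ therefore gives \eqref{hier}.
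\end{proof}

\subsection{Existence at every order}

Exactly two terms under the divergence in \eqref{hier} contain $m^{(j)}$. Separating them, we write \eqref{hier} as
\begin{equation}\label{split}
m^{(j)}=Pq_0+K(Lm^{(j)}+f_j),\qquad q_0=(-1)^{j-1}(\mu_j-\mu),
\end{equation}
where $L$ is given by \eqref{L} with
\[
a=b(m),\qquad c=\ld{b}(m),\qquad p=m .
\]
The source $f_j$ involves only $m,\dots,m^{(j-1)}$ and derivatives of $b$ of order at most $j$.

\begin{theorem}\label{all}
Assume \Cont{k}. Then $m^{(1)},\dots,m^{(k)}$ exist and are the unique continuous solutions of \eqref{hier}. Each $m^{(j)}$ is affine in each of $\mu_1,\dots,\mu_j$.
\end{theorem}

\begin{proof}
By Proposition \ref{first}, $m^{(1)}$ exists. Suppose that $q:=m^{(j)}$ exists, where $1\le j<k$. It solves \eqref{split} by Lemma \ref{faa}. Since $m,\dots,m^{(j-1)}$ are differentiable and $j<k$, Lemma \ref{rules} shows that $a$, $c$, $p$ and $f_j$ are differentiable, and so is $q_0$. Subtracting \eqref{split} at $\mu$ from \eqref{split} at $\mu+\eps(\nu-\mu)$ gives
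\[
q^\eps-q=\eps PD_\eps q_0+K\big(L^\eps(q^\eps-q)+\eps h\big),
\]
where $L^\eps$ has the coefficients $a^\eps,c^\eps,p^\eps$, and $h$ is the family
\[
h:=(D_\eps a)\,q+(D_\eps c)(q)\,p^\eps+c(q)\,D_\eps p+D_\eps f_j .
\]
Lemma \ref{linear}, with $\zeta=(\eps,\mu,\nu,\mu_1,\dots,\mu_j)$, gives a family $Q$ with $Q=PD_\eps q_0+K(L^\eps Q+h)$. By uniqueness, $q^\eps-q=\eps Q$. Hence $m^{(j+1)}$ exists.

Thus $m^{(1)},\dots,m^{(k)}$ exist, and they solve \eqref{hier} by Lemma \ref{faa}. Uniqueness follows by induction on $j$ from Lemma \ref{linear} applied to \eqref{split}. So does the last assertion: $L$ does not depend on $\mu_i$, the datum $q_0$ is affine in $\mu_i$, and $\mu_i$ enters exactly one factor of each term of $f_j$.
\end{proof}

\section{Higher order derivatives in measure of \texorpdfstring{$\cU$}{U}}

\subsection{From directional derivatives to linear derivatives}

\begin{lemma}\label{kernel}
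Let $\cV:\cP\to\bR$ be differentiable in the sense of Definition \ref{diff}, with $\partial_\nu\cV(\mu)$ affine in $\nu$. Then $\ld{\cV}(\mu,z)$ exists and equals $\partial_{\delta_z}\cV(\mu)$.
\end{lemma}

\begin{proof}
The function $g(\mu,z):=\partial_{\delta_z}\cV(\mu)$ is continuous. The identity $\partial_\nu\cV(\mu)=\ip{g(\mu,\cdot)}{\nu}$ holds for finitely supported $\nu$ because both sides are affine, and then for all $\nu$ by density. Taking $\nu=\mu$ gives $\ip{g(\mu,\cdot)}{\mu}=0$, which is the normalisation in \eqref{def}.

Let $\rho_s:=(1-s)\mu+s\nu$. For $s<1$ we have $\rho_{s+\eps}=\rho_s+\frac{\eps}{1-s}(\nu-\rho_s)$. So the continuous function $s\mapsto\cV(\rho_s)$ has the right derivative
\[
\frac1{1-s}\ip{g(\rho_s,\cdot)}{\nu-\rho_s}=\ip{g(\rho_s,\cdot)}{\nu-\mu}.
\]
The right-hand side is continuous on $[0,1]$, and integrating it gives \eqref{def}.
\end{proof}

Together with Lemma \ref{flow} and Theorem \ref{all}, the next statement is the main result.

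\begin{theorem}\label{main}
Assume \Cont{k}. Then $\ldk{k}{\cU}$ exists and is given by \eqref{formula}. It is jointly continuous, and
\[
\sup_{t\in[0,T]}\ \sup_{\mu\in\cP}\ \sup_{z_1,\dots,z_k\in\bT^d}\Big|\ldk{k}{\cU}(t,\mu)(z_1,\dots,z_k)\Big|<\infty .
\]
\end{theorem}

\begin{proof}
We have $\cU=\Phi_\emptyset$. Let $1\le j\le k$. By Theorem \ref{all} and Lemma \ref{faa}, $\Phi_{[j-1]}$ is differentiable, and $\partial_{\mu_j}\Phi_{[j-1]}=\Phi_{[j]}$ is affine in $\mu_j$. Apply Lemma \ref{kernel} for $j=1,\dots,k$ in turn, with $t$ and $\mu_i=\delta_{z_i}$, $i<j$, frozen. This gives
\[
\ldk{j}{\cU}(t,\mu)(z_1,\dots,z_j)=\Phi_{[j]}\big|_{\mu_1=\delta_{z_1},\dots,\,\mu_j=\delta_{z_j}},
\]
which for $j=k$ is \eqref{formula}. Finally, $\Phi_{[k]}$ is a family, so it is continuous on a compact space.
\end{proof}

\subsection{Connection with the original formulation}\label{connection}

The proof is complete. It remains to match our notation and conventions with those of \cite{Tse}.

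\paragraph{Multi-indices.}
A multi-index $(\hat n,(\beta_i),(\alpha_{i,j}))$ of \cite{Tse} encodes the blocks $B_i=\{\alpha_{i,1},\dots,\alpha_{i,\beta_i}\}$, $i\le\hat n$. The recursion defining $\Lambda_k$ in \cite[Definitions 4.2 and 4.3]{Tse} either appends a singleton or enlarges one block, as in Lemma \ref{faa}. So $\Lambda_k$ lists $\Pi([k])$, and \eqref{formula} is the sum in \cite[Theorem 4.5]{Tse}. The multi-indices in $\lambda_j$ \cite[Definitions 3.3 and 3.4]{Tse} carry one more set, which is our $I$ in \eqref{hier}. Their recursion is the identity $\partial_{\mu_{j+1}}g_j=g_{j+1}$ with the two terms of $Lm^{(j+1)}$ left out. So the source $F_{\lambda_j}$ of \cite{Tse} is $-\dv f_j$.

\paragraph{The class of solutions.}
Assume \Intb{} with $n\ge k+2$, and put $r=n-1$. In \cite{Tse}, $m^{(j)}$ is sought among bounded curves in $(W^{r-k+j,\infty})'$. Our solutions are such curves. Conversely, any solution of \eqref{hier} in that class agrees with ours on $C^r$, and hence as a distribution.

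To see this, suppose that it holds below order $j$. Since $W^{n,\infty}\subset C^r$, the two sources $f_j$ then agree. The difference $q$ of the two solutions of order $j$ therefore satisfies, for every trigonometric polynomial $\xi$,
\[
\ip{\xi}{q(t)}=\int_0^t\ip{L^*\nabla P_{t-s}\xi}{q(s)}\,ds,\qquad
L^*\psi:=b(\cdot,m)\cdot\psi+\int_{\bT^d}\ld{b}(x,m,\cdot)\cdot\psi(x)\,m(dx),
\]
where $m=m(s,\mu)$. The operator $L^*$ is uniformly bounded in the $C^r$ norms. The bound \eqref{heat} also holds in these norms, up to a constant, because $P_t$ commutes with derivatives. As in \eqref{K}, we obtain $\|q\|_\gamma\le C\gamma^{-1/2}\|q\|_\gamma$, now with the norm of $(C^r)'$ in place of total variation. Taking $\gamma$ large gives $q=0$.

\paragraph{The normalisation and the sign.}
Applying $\partial_{\delta_z}$ to the normalisation in \eqref{def} gives
\[
\int_{\bT^d}\ldk{2}{\cV}(\mu,y,z)\,\mu(dy)=-\ld{\cV}(\mu,z).
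\]
So the iterated derivatives of a nonconstant $\cV$ cannot be centred in every variable, as \cite[(1.5)]{Tse} requires. The explicit derivatives in the proof of \cite[Theorem 1.1]{Tse} follow our convention.

Next, \cite[(3.4)]{Tse} prescribes $m^{(j)}|_{t=0}=\mu_j-\mu$ for every $j$. Take $k=2$, $t=0$ and $\Phi(\mu)=\ip{G}{\mu}$ with $G$ smooth and nonconstant. By Example \ref{ex}, the left-hand side of \eqref{formula} is $\ip{G}{\mu}-G(z_2)$. With that initial condition, the right-hand side would be $G(z_2)-\ip{G}{\mu}$. The sign in \eqref{hier} is therefore needed.

Both discrepancies disappear after centring. For a function $S(t,\mu,z_1,\dots,z_k)$, let $\overline S$ be its integral against $(\delta_{z_1}-\mu)\otimes\dots\otimes(\delta_{z_k}-\mu)$. This function has $\mu$-mean zero in every $z_i$.

\begin{proposition}
Assume \Cont{k}, and let $\sigma\in\bR^k$ with $\sigma_1=1$. Let $S^\sigma$ be the right-hand side of \eqref{formula} when the initial data in \eqref{hier} are replaced by $\sigma_j(\mu_j-\mu)$. Then
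\[
\overline{\ldk{k}{\cU}}=\overline{S^\sigma}=S^{(1,0,\dots,0)} .
\]
In particular, the formula printed in \cite{Tse}, which has $\sigma=(1,\dots,1)$, holds after centring.
\end{proposition}

\begin{proof}
By Lemma \ref{linear}, the modified hierarchy is solved by unique families $m^{(j)}_\sigma$. They are affine in each $\mu_i$, as in Theorem \ref{all}. Let $E_iu:=u-u|_{\mu_i=\mu}$, and apply $E_1\cdots E_j$ to the $j$th equation. Each $\mu_i$ enters exactly one factor of each term, so every factor $m_B$ is replaced by $(\prod_{i\in B}E_i)\,m_B$. The initial datum becomes $\mu_1-\mu$ if $j=1$, and $0$ if $j\ge2$. By uniqueness,
\[
E_1\cdots E_j\,m^{(j)}_\sigma=m^{(j)}_{(1,0,\dots,0)} .
\]
On continuous functions that are affine in each $\mu_i$, applying $E_1\cdots E_k$ and then setting $\mu_i=\delta_{z_i}$ is the centring operation. Applied to $\Phi_{[k]}$, it gives $\overline{S^\sigma}=S^{(1,0,\dots,0)}$ for every $\sigma$. Finally, $\ldk{k}{\cU}=S^\sigma$ for $\sigma_j=(-1)^{j-1}$, by Theorem \ref{main}.
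\end{proof}

\end{document}
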